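\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Fr}{\mathcal{P}}
\newcommand{\fr}{\mathsf{P}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Nel}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[The dimension of quantum isometry groups]{\bf The dimension of the quantum isometry group of a noncommutative manifold}
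\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum isometry group, frame bundle, polynomial growth, coamenability}
\subjclass[2020]{Primary 46L67, Secondary 58B34, 46L87}

\begin{abstract}
We extend the classical bound on the dimension of an isometry group to compact quantum groups acting on noncommutative manifolds. The manifolds considered are tracial algebras with a local differential calculus and a Levi-Civita connection. If such a manifold is connected, has a cotangent bimodule of rank $n$ and has spectral dimension $p$, then its quantum isometry group has polynomial growth of degree at most $p+n(n-1)/2$. In particular this quantum group is coamenable, and for $p=n$ its dimension is at most $n(n+1)/2$. Neither homogeneity nor any relation to a classical manifold is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The isometries of a compact connected Riemannian manifold of dimension $n$ form a Lie group (\cite{MS}) of dimension at most $n(n+1)/2$. The bound holds because an isometry is determined by the image of one orthonormal frame, so that the group embeds in the frame bundle (\cite{Kob}).

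Quantum symmetry groups look at first very different. Wang's quantum permutation group $S_N^+$ (\cite{Wang}) acts on a finite set and has exponential growth as soon as $N\geq5$. Goswami constructed in \cite{Gos} the quantum isometry group of a noncommutative manifold, as the universal compact quantum group whose action commutes with the Laplacian. Banica and Skalski then showed in \cite{BS} that a universal quantum symmetry group exists for any $C^*$-algebra with an orthogonal filtration. Both constructions present the universal object as a quotient of a free product of universal unitary algebras, and give no information on its size. In many examples, such as the quantum group $K_n^+$ of \cite{BS}, it is again very large.

As noted in the introduction of \cite{BS}, connected classical manifolds never produced such examples. This was explained by Goswami and Joardar, who proved in \cite{GJ} that their quantum isometry groups are classical (see \cite{Gos2} for smooth actions). Consequently the quantum isometry group of a cocycle twist of a classical manifold is a cocycle twist of a Lie group (\cite{BG}, \cite{GJ}). For noncommutative manifolds which do not arise in this way we know of no general restriction. The proof in \cite{GJ} evaluates the action at points of the manifold, and its conclusion fails already for noncommutative tori.

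We show that what survives in general is the bound on the dimension. The precise definitions are given in Sections 2 and 3.

\smallskip
\noindent\textbf{Theorem.} \emph{Consider a connected noncommutative Riemannian manifold whose cotangent bimodule has rank $n$ and whose Laplacian has $O(\lambda^p)$ eigenvalues below $\lambda^2$. Every compact quantum group acting on it faithfully and isometrically has polynomial growth of degree at most $p+n(n-1)/2$.}

\smallskip
The theorem and its proof have the following consequences:
\begin{itemize}
\item the quantum isometry group of such a manifold is coamenable;
\item when $p=n$ its dimension is at most $n(n+1)/2$, with equality for round spheres;
\item it has no subgroup or quotient isomorphic to $S_N^+$ ($N\geq5$), $O_N^+$ ($N\geq3$), $U_N^+$ or $K_N^+$ ($N\geq2$);
\item for classical manifolds one recovers the theorem of \cite{GJ}.
\end{itemize}
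The result applies for example to matrix bundles with an irreducible gauge field, to twisted duals of Bieberbach groups and to generic quantum Heisenberg manifolds. It has two limitations. We assume that the volume is a trace and that a Levi-Civita connection exists, so $q$-deformed spaces are not covered. Further, we bound the quantum groups which occur, but do not classify them.

The idea of lifting the action to the frame bundle is classical, and for quantum actions on classical manifolds it is the first step of \cite{GJ}. We construct a noncommutative frame bundle and show that its horizontal vector fields generate automorphisms. Moving eigenvectors of the Laplacian along these flows, we realise every representation of the quantum group on the frame bundle, with energy controlled by its word length. Counting eigenvalues then replaces the embedding of the group into the frame bundle.

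The paper is organised as follows. After a short preliminary subsection, Section 2 introduces the manifolds, their frame bundles and the flows. Section 3 contains the main result, Theorem \ref{main}. In Section 4 we discuss examples and the role of the assumptions.

\subsection{Preliminaries}

We write $\odot$ for the algebraic tensor product over $\bc$. For a compact quantum group $\QG$ we denote by $R(\QG)$ its Hopf $^*$-algebra, and we always use the reduced version of $C(\QG)$. If $u$ is a finite-dimensional unitary representation of $\QG$ containing the trivial one, put
\[ b(u,k)=\sum_{x\in\mathrm{Irr}(\QG),\ x\subset u^{\ot k}}(\dim x)^2 .\]
We say that $\QG$ has \emph{polynomial growth of degree at most $D$} if $b(u,k)=O(k^D)$ for every $u$ (\cite{BV}). The infimum of such $D$ is the Gelfand--Kirillov dimension of $R(\QG)$, denoted $\dim\QG$. It is the usual dimension when $\QG$ is a Lie group. Polynomial growth implies coamenability, and passes to subgroups and quotients. For all this see \cite{DPR}.

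We will use two analytic results. The first is Nelson's commutator theorem.

\begin{tw}[\cite{FL}]\label{nelson}
Let $N\geq1$ be a self-adjoint operator with core $\mathcal D$. Let $Y$ be skew-symmetric on $\mathcal D$, with $\|Yf\|\leq c\|Nf\|$ and $|\mathrm{Re}\la Yf,Nf\ra|\leq c\la f,Nf\ra$ for $f\in\mathcal D$. Then $Y$ is essentially skew-adjoint on $\mathcal D$, and $e^{sY}$ preserves $\Dom N^{1/2}$, with $\|N^{1/2}e^{sY}f\|\leq e^{c|s|}\|N^{1/2}f\|$.
\end{tw}

\begin{tw}[\cite{BR}]\label{br}
Let $\Fr$ be a weakly dense unital $^*$-subalgebra of a von Neumann algebra $\fr$ with a faithful normal tracial state. If $Y:\Fr\to\Fr$ is a $^*$-derivation which is essentially skew-adjoint in $L^2(\fr)$, then the unitaries $e^{sY}$ restrict to trace preserving automorphisms of $\fr$.
\end{tw}

\section{Noncommutative manifolds and their frame bundles}

Let $\Alg$ be a weakly dense unital $^*$-subalgebra of a von Neumann algebra with a faithful normal tracial state $\tau$. We assume that the matrix algebras over $\Alg$ are closed under holomorphic functional calculus. Tensor products of $\Alg$-bimodules, and of their elements, are taken over $\Alg$.

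\begin{deft}\label{calculus}
A \emph{Riemannian calculus} on $\Alg$ consists of a non-zero $^*$-bimodule $\Omega$, a $^*$-derivation $d:\Alg\to\Omega$ with $\Omega=\mathrm{Lin}\,d(\Alg)\Alg$, and a bimodule map $g:\Omega\ot\Omega\to\Alg$ such that
\begin{enumerate}
\item $\la\xi,\eta\ra=g(\xi^*\ot\eta)$ is a positive definite $\Alg$-valued inner product;
\item $\tau g(\xi\ot\eta)=\tau g(\eta\ot\xi)$ for all $\xi,\eta\in\Omega$;
\item there are finitely many self-adjoint $e_a\in\Omega$ with $\xi=\sum_ae_a\la e_a,\xi\ra$ for all $\xi\in\Omega$.
\end{enumerate}
\end{deft}

Write $\Omega^k$ for the $k$-th tensor power of $\Omega$, with $\Omega^0=\Alg$. It carries the involution reversing the factors, the usual inner product, and the finite frame $e_A=e_{a_1}\ot\cdots\ot e_{a_k}$. The norm $\|\zeta\|=\tau(\la\zeta,\zeta\ra)^{1/2}$ defines $L^2(\Omega^k)$. Right module maps between these bimodules are given by matrices over $\Alg$, and so are $L^2$-bounded. The element $\gamma=\sum_ae_a\ot e_a$ commutes with $\Alg$ and satisfies
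\begin{equation}\label{zigzag}
(1\ot g)(\gamma\ot\xi)=\xi=(g\ot1)(\xi\ot\gamma),\qquad \la\gamma,\zeta\ra=g(\zeta).
\end{equation}

A \emph{bimodule connection} (see \cite{BM}) is a linear map $\nabla:\Omega\to\Omega^2$, together with a bimodule map $\sigma:\Omega^2\to\Omega^2$, such that
\begin{equation}\label{leibniz}
\nabla(\xi a)=(\nabla\xi)a+\xi\ot da,\qquad \nabla(a\xi)=a\nabla\xi+\sigma(da\ot\xi).
\end{equation}
Let $\sigma_i$ denote $\sigma$ acting on the factors $i,i+1$, and put $\sigma_{(k)}=\sigma_k\cdots\sigma_1$. The connection extends to all $\Omega^k$ by $\nabla a=da$ and
\[\nabla(\zeta\ot\eta)=\zeta\ot\nabla\eta+(1\ot\sigma_{(l)})(\nabla\zeta\ot\eta),\qquad\eta\in\Omega^l.\]
On $\Omega^k$ it satisfies \eqref{leibniz} with $\sigma_{(k)}$ in place of $\sigma$. A bimodule map $\varphi:\Omega^k\to\Omega^l$ is \emph{parallel} if $\nabla\varphi=(\varphi\ot1)\nabla$.

\begin{deft}\label{LC}
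A bimodule connection is a \emph{Levi-Civita connection} if
\begin{enumerate}
\item it is metric and real: $g$ is parallel and $\nabla(\xi^*)=\sigma((\nabla\xi)^*)$;
\item Hessians are symmetric up to a gauge field: for some $F\in\Omega^2$ we have $(1-\sigma)\nabla da=Fa-aF$ for all $a\in\Alg$;
\item the divergence theorem holds: $\tau g\nabla=0$.
\end{enumerate}
\end{deft}

Levi-Civita connections of this kind, in several variants, are studied in \cite{BM}, \cite{BGM} and \cite{MR}. Applying (iii) to $\xi a^*$ shows that $d^*=-g\nabla$ on $\Omega$. Hence $d$ is closable, and the \emph{Laplacian} $\Lap=d^*\bar d$ equals $-g\nabla d$ on $\Alg$.

\begin{deft}\label{manifold}
A Riemannian calculus with a Levi-Civita connection is a \emph{connected noncommutative Riemannian manifold} of spectral dimension at most $p$ if
\begin{enumerate}
\item it is \emph{local}: if $\varphi:\Omega\to\Omega^k$ is a bimodule map and the derivation $\varphi\circ d$ is inner, then $\varphi=0$;
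\item $\Alg=\bigcap_k\Dom\Lap^k$ and $\ker\Lap=\bc1$;
\item $\Lap$ has discrete spectrum, with $O(\lambda^p)$ eigenvalues below $\lambda^2$, counted with multiplicity.
\end{enumerate}
\end{deft}

Locality is what distinguishes manifolds from graphs, for which $d$ is inner. Note that we do not ask $\Omega$ to be generated by central elements.

From now on we fix such a manifold. The Sobolev norms make $\Alg$, and through the frames each $\Omega^k$, a Fr\'echet space. By the closed graph theorem the operator norm, the products and $d$ are continuous, hence so is $\nabla$. Eigenvectors of $\Lap$ span a dense subspace of $\Alg$.

\begin{lem}\label{local}
Let $\psi:\Omega^{k+1}\to\Omega^l$ be a bimodule map and $\theta:\Omega^k\to\Omega^l$ a right module map such that $\theta(a\zeta)-a\theta(\zeta)=\psi(da\ot\zeta)$. Then $\psi=0$.

In particular every bimodule map $\varphi:\Omega^k\to\Omega^l$ satisfies
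\begin{equation}\label{natural}
\sigma_{(l)}(1\ot\varphi)=(\varphi\ot1)\sigma_{(k)},
\end{equation}
and $\nabla\varphi-(\varphi\ot1)\nabla$ is a bimodule map.
\end{lem}

\begin{proof}
The element $\gamma_k=\sum_Ae_A\ot e_A^*$ commutes with $\Alg$. The bimodule map $\xi\mapsto(\psi\ot1)(\xi\ot\gamma_k)$ sends $da$ to the commutator of $(\theta\ot1)\gamma_k$ with $a$. It therefore vanishes, and $\psi=0$. For the second part take $\theta=\nabla\varphi-(\varphi\ot1)\nabla$.
\end{proof}

It follows from \eqref{natural} that tensor products of parallel maps are parallel.

\begin{prop}\label{symmetry}
\begin{enumerate}
\item The map $\sigma$ is self-adjoint, and
\[\sigma^2=1,\quad\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\quad g\sigma=g,\quad(1\ot g)\sigma_1=(g\ot1)\sigma_2.\]
\item The maps $\sigma$ and $a\mapsto\gamma a$ are parallel.
\item The formula $R\xi=(1-\sigma_2)\nabla\nabla\xi+\xi\ot F-\sigma_1\sigma_2(F\ot\xi)$ defines a bimodule map $R:\Omega\to\Omega^3$.
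\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{leibniz},
\begin{equation}\label{hessian}
\nabla d(ab)=(\nabla da)b+a\nabla db+(1+\sigma)(da\ot db).
\end{equation}
As $(1-\sigma)\nabla d$ is a derivation, $\sigma^2=1$. Formula \eqref{natural} for $\varphi=\sigma$ and $\varphi=g$ gives the second and the fourth relation. The divergence theorem for $a\xi$ and $\xi a$ gives
\[\tau g\sigma(da\ot\xi)=\tau g(\xi\ot da)=\tau g(da\ot\xi),\]
and replacing $\xi$ by $\xi b$ we obtain $g\sigma=g$. Reality of $\nabla$, applied to $a\xi$, shows that $\sigma$ commutes with the involution. Put $g_2=g(1\ot g\ot1)$, so that $\la\zeta,\zeta'\ra=g_2(\zeta^*\ot\zeta')$ on $\Omega^2$. The fourth relation gives $g_2\sigma_1=(g\ot g)\sigma_2=g_2\sigma_3$. Hence $\sigma$ is self-adjoint, which proves (i).

Differentiating the second equality in \eqref{zigzag} and using \eqref{natural}, we get $(g\ot1\ot1)(\xi\ot\nabla\gamma)=0$ for all $\xi$. Thus $\nabla\gamma=0$.

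Consider now the bimodule map $\beta=\nabla\sigma-\sigma_1\nabla:\Omega^2\to\Omega^3$. The Leibniz rules give
\begin{align*}
\nabla\nabla(\xi a)&=(\nabla\nabla\xi)a+(1+\sigma_2)(\nabla\xi\ot da)+\xi\ot\nabla da,\\
\nabla\nabla(a\xi)&=a\nabla\nabla\xi+(1+\sigma_2)\sigma_1(da\ot\nabla\xi)+\sigma_1\sigma_2(\nabla da\ot\xi)+\beta(da\ot\xi).
\end{align*}
Apply $1-\sigma_2$ and use $(1-\sigma_2)\sigma_1\sigma_2=\sigma_1\sigma_2(1-\sigma_1)$. We find that $R$ is a right module map, and that
\[R(a\xi)-aR\xi=(1-\sigma_2)\beta(da\ot\xi).\]
By Lemma \ref{local}, $(1-\sigma_2)\beta=0$, and (iii) follows.

It remains to prove that $\beta=0$. If $\sigma\zeta=\zeta$, then $\beta\zeta=(1-\sigma_1)\nabla\zeta$ is antisymmetric in the first two factors and symmetric in the last two. The braid relation forces it to vanish. If moreover $\sigma\zeta'=-\zeta'$, then $g_2(\zeta\ot\zeta')=0$, and differentiating we get
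\[(g_2\ot1)(\zeta\ot\nabla\zeta')+(g_2\ot1)\sigma_4\sigma_3(\nabla\zeta\ot\zeta')=0.\]
The tensor $\sigma_4\sigma_3(\nabla\zeta\ot\zeta')$ is symmetric in the factors $1,2$ and antisymmetric in the factors $3,4$, so the second term is zero. As $\zeta$ was an arbitrary symmetric tensor, $(1+\sigma_1)\nabla\zeta'=0$, which means that $\beta\zeta'=0$.
\end{proof}

\subsection{The frame bundle}

Put $n=g(\gamma)$. Since $dn=0$, this is a positive scalar. The relations in Proposition \ref{symmetry}(i) and \eqref{zigzag}, together with their adjoints, are the defining relations of the Brauer category with parameter $n$ (\cite{LZ}). So Brauer diagrams act between the bimodules $\Omega^k$ by parallel maps, compatibly with adjoints.

The diagrammatic trace of $T^*T$ equals $\|(T\ot1)\gamma_k\|^2$. It is therefore non-negative, and vanishes exactly when $T$ acts as zero. The antisymmetriser on $k$ strands has trace $\binom nk$, so $n$ is an integer. We call it the \emph{rank} of $\Omega$. The same criterion describes the combinations of diagrams which act as zero on tensor powers of $\bc^n$. By the first fundamental theorem of invariant theory we obtain a unitary tensor functor from $\mathrm{Rep}\,O(n)$ to $\Alg$-bimodules. It sends an irreducible summand $H_\mu=q(\bc^n)^{\ot k}$ to $\Omega_\mu=q\Omega^k$.

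As usual such a functor defines a principal bundle (\cite[Section 2]{Nes}; frame bundles were approached in this way in \cite{Wag}). It is the $^*$-algebra
\[\Fr=\bigoplus_{\mu\in\mathrm{Irr}(O(n))}\Omega_\mu\odot\overline{H}_\mu ,\]
with an action of $O(n)$ whose fixed point algebra is $\Alg$. Concretely, $\Fr$ is spanned by the \emph{components} $\zeta_I$, where $\zeta\in\Omega^k$ and $I\in\{1,\ldots,n\}^k$. They are linear in $\zeta$, and are subject only to the relations
\[(T\zeta)_I=\sum_JT_{IJ}\zeta_J\]
for Brauer diagrams $T$. The product is $\zeta_I\eta_J=(\zeta\ot\eta)_{IJ}$, and $(\xi_i)^*=(\xi^*)_i$ for $\xi\in\Omega$. In particular
\[(\sigma\zeta)_{ij}=\zeta_{ji},\qquad\gamma_{ij}=\delta_{ij},\qquad\sum_I(\zeta_I)^*\eta_I=\la\zeta,\eta\ra .\]

Extend $\tau$ to a faithful state on $\Fr$ by averaging over $O(n)$. It is a trace. Indeed, it suffices to test this against the generators $a$ and $\xi_i$, and by the orthogonality relations the only non-trivial case is
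\[\tau(\xi_i\eta_j)=n^{-1}\delta_{ij}\,\tau g(\xi\ot\eta)=\tau(\eta_j\xi_i).\]
The generators act boundedly on $L^2(\Fr)$, as $\sum_i(\xi_i)^*\xi_i\in\Alg$. We denote the resulting von Neumann algebra by $\fr$.

Since Brauer diagrams are parallel, the formula
\[X_j(\zeta_I)=(\nabla\zeta)_{Ij},\qquad j=1,\ldots,n,\]
defines linear maps on $\Fr$. They are derivations by the definition of $\nabla$ on tensor products, and they commute with the involution because $\nabla$ is real. Further $\tau X_j=0$: only the standard representation of $O(n)$ can contribute, and $\tau(X_j\xi_i)=n^{-1}\delta_{ij}\tau g\nabla\xi=0$.

The action of $O(n)$ gives the derivations $L_{il}$, $i<l$, which vanish on $\Alg$ and satisfy $L_{il}\xi_m=\delta_{mi}\xi_l-\delta_{ml}\xi_i$. Let $(Y_\beta)$ be the family consisting of all $X_j$ and $L_{il}$, and put $\Nel=-\sum_\beta Y_\beta^2$.

\begin{lem}\label{structure}
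There are $c_{\alpha\beta}^\kappa,F_{\alpha\beta}\in\Fr$ such that
\[[Y_\alpha,Y_\beta]=\sum_\kappa c_{\alpha\beta}^\kappa Y_\kappa+\ad F_{\alpha\beta}.\]
The operator $\Nel$ is essentially self-adjoint on $\Fr$.
\end{lem}

\begin{proof}
Commutators involving some $L_{il}$ are linear combinations of the $Y_\kappa$. Put $r=(R\ot1)\gamma\in\Omega^4$. It commutes with $\Alg$, so by \eqref{natural} its components are central in $\Fr$. By Definition \ref{LC}(ii) and Proposition \ref{symmetry}(iii), the derivation $[X_k,X_j]-\ad F_{jk}$ vanishes on $\Alg$ and sends $\xi_i$ to $(R\xi)_{ijk}=\sum_lr_{ijkl}\xi_l$. Applying it to $\gamma_{il}=\delta_{il}$ shows that $r_{ijkl}=-r_{ljki}$. Hence it equals $\sum_{i<l}r_{ijkl}L_{il}$.

On $\Omega_\mu\odot\overline H_\mu$ we have $\Nel=\nabla^*\nabla+c_\mu$, where $c_\mu\geq0$ is the Casimir eigenvalue. It thus suffices to show that $\nabla^*\nabla$ is essentially self-adjoint on $\Omega^k$. Use the frame to identify $\Omega^k$ with $P\Alg^m$ for a projection $P$, and consider the connection $D=\nabla\oplus(1-P)d$ on $\Alg^m$. Then $D-d$ is a right module map. As $d^*(\xi a)=(d^*\xi)a-g(\xi\ot da)$, the difference $D^*D-1\ot\Lap$ is bounded relative to $1\ot\Lap^{1/2}$. By the Kato--Rellich theorem $D^*D$ is essentially self-adjoint on $\Alg^m$, where it commutes with $P$.
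\end{proof}

We keep the same symbols for the closures of these operators. The closed form $\sum_\beta\|Y_\beta f\|^2$ defines a self-adjoint extension of $\Nel|_\Fr$, so $\Dom\Nel^{1/2}=\bigcap_\beta\Dom Y_\beta$. Put
\[\Lip=\{f\in\fr\cap\Dom\Nel^{1/2}:\ Y_\beta f\in\fr\text{ for all }\beta\}.\]

\begin{prop}\label{flows}
Each $Y_\alpha$ generates a group of trace preserving automorphisms of $\fr$, and these automorphisms preserve $\Lip$. The space $\Lip$ is a $^*$-algebra on which the $Y_\beta$ are derivations, and its matrix algebras are closed under holomorphic functional calculus.
\end{prop}

\begin{proof}
Write $Y=Y_\alpha$. For $f\in\Fr$ we have
\[\mathrm{Re}\la Yf,\Nel f\ra=\mathrm{Re}\sum_\beta\la[Y_\beta,Y]f,Y_\beta f\ra.\]
By Lemma \ref{structure}, Theorem \ref{nelson} applies with $N=1+\Nel$. Theorem \ref{br} then shows that the $e^{sY}$ are automorphisms. So $\Lip$ is the intersection of the domains of their weak$^*$ generators, which gives the last sentence of the statement.

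Let $f\in\Lip$ and $f_s=e^{sY}f$. By Theorem \ref{nelson}, $z_\beta(s)=Y_\beta f_s$ exists and is locally bounded in $L^2$. For $h\in\Fr$,
\[\frac{d}{ds}\la h,z_\beta(s)\ra=\la YY_\beta h,f_s\ra=-\la Yh,z_\beta(s)\ra-\Big\la h,\sum_\kappa c_{\alpha\beta}^\kappa z_\kappa(s)+[F_{\alpha\beta},f_s]\Big\ra.\]
As $\Fr$ is a core for $Y$, it follows that
\[z_\beta(s)=e^{sY}z_\beta(0)-\int_0^se^{(s-t)Y}\Big(\sum_\kappa c_{\alpha\beta}^\kappa z_\kappa(t)+[F_{\alpha\beta},f_t]\Big)dt.\]
This linear system has a unique locally bounded solution in $L^2$, given by Picard iteration. The iteration converges also in the norm of $\fr$, because $z_\beta(0)\in\fr$ and $e^{sY}$ is isometric on $\fr$. Hence $z_\beta(s)\in\fr$.
\end{proof}

\begin{prop}\label{weyl}
The spectral subspace of $\Nel$ corresponding to $[0,\lambda^2]$ has dimension $O(\lambda^{p+n(n-1)/2})$.
\end{prop}

\begin{proof}
Below $\lambda\geq1$, and $C$ denotes constants independent of $\lambda$ and $\mu$. Fix $\mu$ with $c_\mu\leq\lambda^2$ and put $d_\mu=\dim H_\mu$. Then $H_\mu=q(\bc^n)^{\ot k}$ for some $k\leq C\lambda$.

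Let $E_k$ be the matrix over $\Fr$ with entries
\[(E_k)_{A,J}=((e_A)_J)^*=(e_{a_k})_{j_k}\cdots(e_{a_1})_{j_1}.\]
Since $\sum_a(e_a)_i(e_a)_j=\delta_{ij}$, it is a product of $k$ amplifications of the isometry $E_1$. So it is an isometry, and $\|X_jE_k\|\leq Ck$.

For $\zeta\in\Omega_\mu$ the column $\eta=(\la e_A,\zeta\ra)_A$ has entries in $\Alg$, and is obtained by applying $E_k$ to the column $(\zeta_J)_J$. Therefore
\begin{equation}\label{energy}
\|\eta\|=\|\zeta\|,\qquad\|\Lap^{1/2}\eta\|\leq\|\nabla\zeta\|+C\lambda\|\zeta\|.
\end{equation}
These columns lie in the range of the projection $P=E_kqE_k^*$, whose entries are in $\Alg$. As the $e_a$ are self-adjoint, we also have
\[\sum_AP_{AA}=\sum_{J,J'}q_{JJ'}\sum_A((e_A)_J)^*(e_A)_{J'}=\Tr q=d_\mu.\]

Let $\mathcal K\subset L^2(\Omega_\mu)$ be the spectral subspace of $\nabla^*\nabla$ for $[0,\lambda^2]$. Let $\Pi$ be the spectral projection of $\Lap$ for $[0,2(C+1)^2\lambda^2]$. By \eqref{energy}, $\|(1\ot\Pi)\eta\|^2\geq\frac12\|\eta\|^2$ for all $\zeta\in\mathcal K$. Consequently
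\[\dim\mathcal K\leq2\Tr(P(1\ot\Pi))=2d_\mu\Tr\Pi\leq Cd_\mu\lambda^p.\]
The dimension to be estimated is thus at most $C\lambda^p\sum_{c_\mu\leq\lambda^2}d_\mu^2$. The last sum is $O(\lambda^{n(n-1)/2})$, by Weyl's law for the compact Lie group $O(n)$.
\end{proof}

\section{Quantum groups acting by isometries}

The following definition comes from \cite{Gos}.

\begin{deft}
An action $\alpha$ of a compact quantum group $\QG$ on the norm closure of $\Alg$ is \emph{isometric} if each eigenspace of $\Lap$ is an $R(\QG)$-comodule under $\alpha$. It is \emph{faithful} if the coefficients of these comodules generate $R(\QG)$. The universal such quantum group is the \emph{quantum isometry group}.
\end{deft}

When the eigenspaces span an algebra they form an orthogonal filtration, and the quantum isometry group is its quantum symmetry group in the sense of \cite{BS}.

Fix a faithful isometric action. As in \cite[Section 2]{BS}, it preserves $\tau$ and defines a unitary representation on $L^2(\Alg)$, which commutes with $\Lap$. The eigenspaces have self-adjoint orthonormal bases, so $\QG$ is of Kac type. The elements of $\Alg$ which lie in finite-dimensional subrepresentations form a dense comodule $^*$-algebra $\Alg_0$.

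The definition mentions only the Laplacian. We first show that the rest of the geometry is preserved as well.

\begin{prop}\label{lift}
After a change of the Levi-Civita connection which leaves $\sigma$ unchanged, $\alpha$ extends to a trace preserving action on $\fr$. The associated unitary representation on $L^2(\fr)$ commutes with all $Y_\beta$ and with $\Nel$.
\end{prop}

\begin{proof}
By \eqref{hessian} and $g\sigma=g$,
\begin{equation}\label{carre}
2g(da\ot db)=\Lap(a)b+a\Lap(b)-\Lap(ab).
\end{equation}
There is a finite sum of eigenspaces $V$ with $\mathrm{Lin}\,d(V)\Alg=\Omega$. Indeed, for large $V$ we can approximate each $e_a$ by some $e_a'\in\mathrm{Lin}\,d(V)\Alg$, so closely that $\xi\mapsto\sum_ae'_a\la e_a,\xi\ra$ is invertible.

Let $v_1,\ldots,v_m$ be an orthonormal basis of $V$, with $\alpha(v_j)=\sum_iv_i\ot u_{ij}$. By \eqref{carre} the matrix $\Gamma=(\la dv_i,dv_j\ra)$ satisfies $\alpha(\Gamma)=u^*\Gamma u$. It is invertible on its support, and the elements $f_j=\sum_idv_i(\Gamma^{-1/2})_{ij}$ form a frame of $\Omega$. Using \eqref{carre} once more, for $a\in\Alg_0$ the coordinates $\la f_i,da\ra$ and $\la f_i,af_j\ra$ transform under $\alpha$ as though $\alpha(f_j)=\sum_if_i\ot u_{ij}$.

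This formula therefore makes $\Omega_0^k=\mathrm{Lin}\,f_{i_1}\ot\cdots\ot f_{i_k}\Alg_0$ a comodule, dense in $\Omega^k$. Its completion $L^2(\Omega^k)$ is a subrepresentation of $V^{\ot k}\ot L^2(\Alg)$. The module structures, the tensor products, the involution, $d$, $g$ and $\gamma$ are equivariant. So is the connection $\nabla^0\xi=\sum_if_i\ot d\la f_i,\xi\ra$.

Let $T$ be a linear map from a unitary comodule to a unitary representation. Define $\Ex T$, on each finite-dimensional subcomodule, as the Hilbert--Schmidt projection of $T$ onto the space of intertwiners. The operation $\Ex$ commutes with composition with bounded intertwiners on either side. As $\QG$ is of Kac type, partial traces and conjugates of intertwiners are intertwiners. Hence $\Ex(1\ot T\ot1)=1\ot\Ex T\ot1$, and $\Ex$ commutes with conjugation by the involutions.

Multiplying or tensoring, on either side, by a finite-dimensional subcomodule of $\Alg_0$ or $\Omega_0$ is a bounded intertwiner. So $\Ex$ preserves right linearity and bilinearity over $\Alg_0$. It also preserves smoothness of the values, since in frame coordinates it commutes with the spectral projections of $\Lap$. As $\nabla-\nabla^0$ is a right module map, we obtain continuous maps $\Ex\nabla,\Ex\sigma$ on $\Omega,\Omega^2$ and an element $\Ex F\in\Omega^2$.

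Averaging \eqref{leibniz} shows that $(\Ex\nabla,\Ex\sigma)$ is a bimodule connection. Lemma \ref{local}, applied to $\theta=\nabla-\Ex\nabla$, gives $\Ex\sigma=\sigma$. Thus $\sigma$ is equivariant. The conditions of Definition \ref{LC} are now affine in $(\nabla,F)$ with equivariant coefficients, so they hold for $(\Ex\nabla,\Ex F)$. We replace $\nabla$ by $\Ex\nabla$.

All Brauer diagrams are now equivariant. Hence the components of elements of the $\Omega_0^k$ span a comodule $^*$-algebra $\Fr_0\subset\Fr$, on which the $Y_\beta$ are comodule maps. The coaction preserves $\tau$, so it extends to $\fr$. Finally $\Fr_0$ is a core for each $Y_\beta$ and for $\Nel$.
\end{proof}

We can now state the main result.

\begin{tw}\label{main}
Let $\Alg$ be a connected noncommutative Riemannian manifold of rank $n$ and of spectral dimension at most $p$. If a compact quantum group $\QG$ acts on $\Alg$ faithfully and isometrically, then
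\[b(u,k)=O\big(k^{\,p+n(n-1)/2}\big)\]
for every finite-dimensional unitary representation $u$ of $\QG$. In particular $\dim\QG\leq p+n(n-1)/2$.
\end{tw}

\begin{proof}
By faithfulness it suffices to consider the representation $u$ on a finite sum of eigenspaces $V$ containing $1$. Let $v=(v_1,\ldots,v_m)$ be an orthonormal basis of $V$, viewed as a row, so that $\alpha(v)=vu$. We use the action on $\fr$ from Proposition \ref{lift}, and divide the proof into three steps.

\medskip\noindent I

We construct a rectangular matrix $\Phi$ with entries in $\Lip$ such that
\begin{equation}\label{Phi}
\Phi^*\Phi=1_m,\qquad\alpha(\Phi)=\Phi u .
\end{equation}

The matrix $h=v^*v\in M_m(\Alg)$ satisfies $\tau(h_{ij})=\delta_{ij}$. As $\ker\Lap=\bc1$, we have $e^{-t\Lap}h\to1_m$ in the Fr\'echet topology when $t\to\infty$. Fix $t$ such that $e^{-t\Lap}h$ is invertible.

Following Chernoff's product formula, consider the contractions of $\fr$
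\[T_\varepsilon=\frac1{2n}\sum_{j=1}^n\big(e^{\sqrt{2n\varepsilon}\,X_j}+e^{-\sqrt{2n\varepsilon}\,X_j}\big).\]
On $\Alg$ we have $\sum_jX_j^2=-\Lap$. Taylor's formula thus gives
\[\|T_\varepsilon a-e^{-\varepsilon\Lap}a\|=O(\varepsilon^{3/2})\]
in operator norm, uniformly for $a$ in a bounded subset of $\Alg$. The entries of $e^{-s\Lap}h$, $s\geq0$, form such a subset. By telescoping, $T_{t/N}^Nh\to e^{-t\Lap}h$ in norm as $N\to\infty$.

Hence there are automorphisms $\theta_1,\ldots,\theta_r$ of $\fr$, each a product of horizontal flows, such that $\sum_l\theta_l(h)$ is invertible. They commute with $\alpha$, and preserve $\Lip$ by Proposition \ref{flows}. Let $\Phi_0$ be the matrix with rows $\theta_l(v)$. Then $\alpha(\Phi_0)=\Phi_0u$, and $\Phi_0^*\Phi_0=\sum_l\theta_l(h)$. The matrix $\Phi=\Phi_0(\Phi_0^*\Phi_0)^{-1/2}$ has entries in $\Lip$ and satisfies \eqref{Phi}.

\medskip\noindent II

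We show that every irreducible $x\subset u^{\ot k}$ occurs in $L^2(\fr)$ with energy $O(k^2)$.

Define $\Phi_k$ by $(\Phi_k)_{LJ}=\Phi_{l_1j_1}\cdots\Phi_{l_kj_k}$. It is a product of $k$ amplifications of $\Phi$. Therefore
\[\Phi_k^*\Phi_k=1,\qquad\alpha(\Phi_k)=\Phi_ku^{\ot k},\qquad\|Y_\beta\Phi_k\|\leq k\|Y_\beta\Phi\|.\]
Put $d_x=\dim x$. Composing $\Phi_k$ with an isometric intertwiner from $x$ to $u^{\ot k}$, we obtain a matrix $\Psi$ with $d_x$ columns such that $\Psi^*\Psi=1$ and $\alpha(\Psi)=\Psi u^x$. Consider the positive finite rank operator
\[S=\sum_{l,j}|\Psi_{lj}\ra\la\Psi_{lj}|\]
on $L^2(\fr)$. It commutes with $\QG$ and is supported on the isotypic component of $x$. With $C=\sum_\beta\|Y_\beta\Phi\|^2$, which does not depend on $x$ or $k$, we have
\begin{equation}\label{trace}
\Tr S=d_x,\qquad\sum_{l,j}\|\Nel^{1/2}\Psi_{lj}\|^2\leq Ck^2d_x .
\end{equation}

\medskip\noindent III

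Finally we estimate $\|S\|$ and count eigenvalues.

The top eigenspace of $S$ is $\QG$-invariant and contained in $\fr$. So it contains an orthonormal row $\psi=(\psi_1,\ldots,\psi_{d_x})$ with $\alpha(\psi)=\psi u^x$. By Schur's lemma $\tau(\Psi_{lj}^*\psi_{j'})=\delta_{jj'}c_l$ for some scalars $c_l$, and $\|S\|=\sum_l|c_l|^2$. As $\tau$ is a trace, $d_xc_l=\tau((\psi\Psi^*)_l)$. Hence
\[d_x^2\|S\|=\sum_l|\tau((\psi\Psi^*)_l)|^2\leq\tau(\psi\Psi^*\Psi\psi^*)=\tau(\psi\psi^*)=d_x,\]
that is, $\|S\|\leq1/d_x$.

Let $\Pi$ be the spectral projection of $\Nel$ for $[0,2Ck^2]$, and let $\Pi_x$ be its part in the isotypic component of $x$. By \eqref{trace} and Chebyshev's inequality,
\[\frac{d_x}2\leq\Tr(\Pi_xS)\leq\frac{\Tr\Pi_x}{d_x}.\]
Summing over $x$ gives $b(u,k)\leq2\Tr\Pi$. Proposition \ref{weyl} ends the proof.
\end{proof}

\begin{cor}
The quantum isometry group of a connected noncommutative Riemannian manifold is coamenable, and all its subgroups and quotients have polynomial growth. If $p=n$, its dimension is at most $n(n+1)/2$. A finitely generated group whose dual acts faithfully and isometrically on such a manifold is virtually nilpotent.
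\end{cor}

\begin{proof}
This follows from Theorem \ref{main}, the facts recalled in the preliminaries and Gromov's theorem (\cite{Gro}).
\end{proof}

The free quantum groups listed in the introduction are not coamenable, so they are excluded.

\begin{rem}
For a classical manifold $\fr$ is commutative. Applying $\alpha$ to the equality $\Phi_{li}\Phi_{l'j}=\Phi_{l'j}\Phi_{li}$ gives
\[\sum_{a,b}\Phi_{la}\Phi_{l'b}\ot(u_{ai}u_{bj}-u_{bj}u_{ai})=0.\]
As $\Phi_2$ is an isometry, the coefficients of $u$ commute. This is the main theorem of \cite{GJ} for closed manifolds.
\end{rem}

\section{Examples}

We begin with three classes of manifolds in the sense of Definition \ref{manifold}. In each of them $p=n$, so the quantum isometry group has dimension at most $n(n+1)/2$. We indicate the structure and the reason for locality.

\subsection{Matrix bundles}

Let $X$ be a closed connected Riemannian manifold and $E$ a Hermitian vector bundle over $X$, with a unitary connection of irreducible holonomy. Put
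\[\Alg=C^\infty(X,\mathrm{End}\,E),\qquad\Omega=C^\infty(X,T^*X\ot\mathrm{End}\,E).\]
Let $d$ be the covariant derivative, $\nabla$ the product connection and $\sigma$ the flip of the cotangent factors. The gauge field $F$ is, up to sign, the curvature of $E$. Inner derivations vanish on $C^\infty(X)$, whose differentials generate $\Omega$, so the calculus is local. Irreducibility of the holonomy says that $\ker\Lap=\bc1$.

For the trivial line bundle over the round sphere $S^n$ the isometry group is $O(n+1)$. Hence the bound in Theorem \ref{main} is attained for every $n$.

\subsection{Twisted duals of Bieberbach groups}

Let $\Gamma$ act freely, properly and cocompactly on $\mathbb R^n$ by isometries $y\mapsto\pi(s)y+b(s)$. Let $\Alg$ be the algebra of rapidly decaying series in unitaries $w_s$, $s\in\Gamma$, multiplied according to an arbitrary $2$-cocycle. Put $\Omega=\bc^n\odot\Alg$, with
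\[w_s\,\xi=(\pi(s)\xi)\,w_s,\qquad dw_s=i\,b(s)w_s,\qquad\nabla\xi=0\qquad(\xi\in\bc^n).\]
Let $g$ and $\sigma$ extend the bilinear scalar product and the flip. Then $\Lap w_s=|b(s)|^2w_s$.

Suppose that $\varphi\circ d=\ad\vartheta$, and let $s$ be a translation. The element $i\varphi(b(s))=\vartheta-w_s\vartheta w_s^*$ is both fixed by $\mathrm{Ad}\,w_s$ and orthogonal to its fixed vectors. So it vanishes, and the calculus is local.

For $\Gamma=\mathbb Z^n$ these manifolds are the noncommutative tori. In general $\widehat\Gamma$ acts faithfully and isometrically, so the quantum isometry group need not be classical.

\subsection{Quantum Heisenberg manifolds}

Consider Rieffel's algebra $D^c_{\mu\nu}$ (\cite{Rie}) with $1,\mu,\nu$ rationally independent. It is simple, and the Heisenberg group acts on it ergodically, through derivations $\delta_1,\delta_2,\delta_3$. Take the smooth subalgebra, the free bimodule on a central basis dual to these derivations, and the Levi-Civita connection of an invariant metric. The Laplacian has the same spectrum as on the classical nilmanifold.

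The centre is trivial, so locality means that no non-zero combination of the $\delta_i$ is inner. Evaluating the trace on $w^*\delta(w)$, for the two unitary generators $w$ of the degree zero part $C^\infty(\mathbb T^2)$, leaves only multiples of $\delta_3$. If $\delta_3$ were inner, it would be implemented by a function on $\mathbb T^2$. This function would differ from one of its translates by a non-zero constant, which is impossible.

\subsection{The role of the assumptions}

Connectedness cannot be dropped, as $S_N^+$ acts faithfully and isometrically on the disjoint union of $N$ copies of a manifold.

Neither can locality. On $\Alg=M_N(\bc)$ take the calculus given by all inner derivations from $\mathfrak{su}(N)$, with the bi-invariant metric. All the other axioms hold, with $p=0$. But $\Lap$ is scalar on the traceless matrices. The quantum isometry group is therefore Wang's quantum automorphism group of $M_N(\bc)$ with its trace, which is not coamenable for $N\geq3$. Here $\sigma$ is not equivariant, and the action does not lift to the frame bundle.

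\begin{rem}
Theorem \ref{main} leaves open which quantum groups of polynomial growth actually occur. The examples suggest that they should all be obtained from compact Lie groups by twisting and by finite extensions. In particular we expect that a finitely generated group whose dual acts faithfully and isometrically is virtually abelian. We do not prove this here.
\end{rem}

\begin{thebibliography}{BGM}

\bibitem[BS]{BS} T. Banica and A. Skalski, Quantum symmetry groups of $C^*$-algebras equipped with orthogonal filtrations, \emph{Proc. Lond. Math. Soc.} \textbf{106} (2013).

\bibitem[BV]{BV} T. Banica and R. Vergnioux, Growth estimates for discrete quantum groups, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{12} (2009).

\bibitem[BM]{BM} E. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.

\bibitem[BG]{BG} J. Bhowmick and D. Goswami, Quantum isometry groups: examples and computations, \emph{Comm. Math. Phys.} \textbf{285} (2009).

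\bibitem[BGM]{BGM} J. Bhowmick, D. Goswami and S. Mukhopadhyay, Levi-Civita connections for a class of spectral triples, \emph{Lett. Math. Phys.} \textbf{110} (2020).

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, Unbounded derivations and invariant trace states, \emph{Comm. Math. Phys.} \textbf{46} (1976), 31--35.

\bibitem[DPR]{DPR} A. D'Andrea, C. Pinzari and S. Rossi, Polynomial growth of discrete quantum groups, topological dimension of the dual and $^*$-regularity of the Fourier algebra, \emph{Ann. Inst. Fourier} \textbf{67} (2017).

\bibitem[FL]{FL} W. G. Faris and R. B. Lavine, Commutators and self-adjointness of Hamiltonian operators, \emph{Comm. Math. Phys.} \textbf{35} (1974), 39--48.

\bibitem[Go1]{Gos} D. Goswami, Quantum group of isometries in classical and noncommutative geometry, \emph{Comm. Math. Phys.} \textbf{285} (2009).

\bibitem[Go2]{Gos2} D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, \emph{Adv. Math.} \textbf{369} (2020).

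\bibitem[GJ]{GJ} D. Goswami and S. Joardar, Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds, \emph{Geom. Funct. Anal.} \textbf{28} (2018).

\bibitem[Gr]{Gro} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} \textbf{53} (1981).

\bibitem[Ko]{Kob} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem[LZ]{LZ} G. Lehrer and R. Zhang, The Brauer category and invariant theory, \emph{J. Eur. Math. Soc.} \textbf{17} (2015).

\bibitem[MR]{MR} B. Mesland and A. Rennie, Curvature and Weitzenb\"ock formula for spectral triples, \emph{Math. Nachr.} \textbf{297} (2024).

\bibitem[MS]{MS} S. B. Myers and N. E. Steenrod, The group of isometries of a Riemannian manifold, \emph{Ann. of Math.} \textbf{40} (1939).

\bibitem[Ne]{Nes} S. Neshveyev, Duality theory for nonergodic actions, \emph{M\"unster J. Math.} \textbf{7} (2014).

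\bibitem[Ri]{Rie} M. A. Rieffel, Deformation quantization of Heisenberg manifolds, \emph{Comm. Math. Phys.} \textbf{122} (1989).

\bibitem[Wag]{Wag} S. Wagner, The noncommutative geometry of frame bundles, arXiv:2304.14010.

\bibitem[Wan]{Wang} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} \textbf{195} (1998).

\end{thebibliography}

\end{document}
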